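\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\ch}{\mathrm{CH}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\dstar}{\diamondsuit^*}
\newcommand{\dgen}{\diamondsuit_{\mathrm G}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathbb X}
\newcommand{\DD}{\mathbb D}
\newcommand{\SSS}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\cnt}[1]{[#1]^{\aleph_0}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title{Diamond principles and $\Sigma^2_2$ absoluteness\\
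for proper and for distributive forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta$ be a supercompact limit of supercompact cardinals. After the L\'evy collapse that makes $\delta$ into $\omega_1$, \emph{every proper forcing extension satisfying $\dstar$, or Woodin's generic diamond, satisfies every $\Sigma_2$ sentence about $H_{\aleph_2}$ that can be forced at all}. Generic diamond has the same effect in every extension of $V$ that has no new $\omega$-sequences and in which $V_{\delta+\omega}$ has size $\aleph_1$. This establishes conditional $\Sigma^2_2$ absoluteness for these two classes of forcing notions. The witnesses are built by a diamond recursion through the stationary tower, using the fact that chains of generic filters at supercompact levels can always be continued.

\medskip\noindent
\emph{Key words:} diamond principle, continuum hypothesis, generic absoluteness, proper forcing, stationary tower.

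\noindent\emph{MSC:} Primary 03E57; Secondary 03E35, 03E50, 03E55.
\end{abstract}

\section{Introduction}

Many strong $\Pi_2$ statements about $H_{\aleph_2}$ are compatible with the Continuum Hypothesis ($\ch$). Examples are the statement that all Aronszajn trees are special, the failure of club guessing, and the $P$-ideal dichotomy on $\omega_1$. They are forced by proper iterations that add no reals, and each is refuted by its own construction from $\diamondsuit$. Hirschorn \cite{H} studies a particularly strong ``antidiamond'' principle. His motivation is the problem of whether the $\Pi_2$ theory of $H_{\aleph_2}$ can be maximized under $\ch$. Asper\'o, Larson and Moore \cite{ALM} have since shown that it cannot.

The opposite end of the picture is less well understood. Is it an accident that all these principles contradict $\diamondsuit$, or does diamond refute every $\Pi_2$ statement that forcing can refute? Under $\ch$, the $\Sigma_2$ sentences about $H_{\aleph_2}$ are the $\Sigma^2_2$ sentences. Woodin proved from a proper class of measurable Woodin cardinals that all forcing extensions satisfying $\ch$ have the same $\Sigma^2_1$ theory (see \cite{L,W}). So we are asking for the next level of that theorem. The question is usually attributed to Steel, and is the subject of Woodin's address \cite{W}.

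\begin{question}\label{q}
Given large cardinals, does $\diamondsuit$, or some stronger diamond principle, imply every $\Sigma_2$ sentence about $H_{\aleph_2}$ that can be forced?
\end{question}

We consider two standard strengthenings of $\diamondsuit$. The second is Woodin's \emph{generic diamond} \cite[Definition 3.2]{W}.
\begin{description}
\item[$(\dstar)$] There are countable sets $\mathcal A_\alpha$ ($\alpha<\omega_1$) such that every $c\subseteq\omega_1$ has $c\cap\alpha\in\mathcal A_\alpha$ for club many $\alpha$.
\item[$(\dgen)$] $V$ and $V^{\Col(\omega_1,\mathbb R)}$ satisfy the same $\Sigma^2_2$ sentences.
\end{description}
Both imply $\ch$. Our main results answer question~\ref{q} positively for proper forcing and for $\sigma$-distributive forcing, in each case after a preliminary collapse. \emph{Throughout the paper, $\delta$ is a supercompact cardinal that is a limit of supercompact cardinals.} Any extendible cardinal will do.

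\begin{thm}\label{t:proper}
Let $V_1$ be an extension of $V$ by a $\delta$-cc forcing notion that makes $\delta$ into $\omega_1$, for example $\Col(\omega,{<}\delta)$. Let $W$ be any proper forcing extension of $V_1$. If $W$ satisfies $\dstar$ or $\dgen$, then $W$ satisfies every $\Sigma_2$ sentence about $H_{\aleph_2}$ that can be forced over $V$.

Under $\dstar$ real parameters are allowed: for every real $r\in W$, a $\Sigma_2$ statement $\varphi(r)$ holds in $W$ iff it can be forced over $V[r]$.
\end{thm}

\begin{thm}\label{t:dist}
Let $W$ be any $\sigma$-distributive forcing extension of $V$ in which $V_{\delta+\omega}$ has cardinality $\aleph_1$. Then adding one Cohen subset of $\omega_1$ to $W$ forces every $\Sigma_2$ sentence about $H_{\aleph_2}$ that can be forced over $V$. Hence $W$ satisfies all of these sentences if it satisfies $\dgen$.
\end{thm}

There is no bound on the size of the forcing leading to $W$, and no restriction of any kind on the forcing that makes the sentence true. In particular the phenomenon we began with is not an accident.

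\begin{cor}\label{c:anti}
The models $W$ of theorem~\ref{t:proper} that satisfy $\dstar$ or $\dgen$, and those of theorem~\ref{t:dist} that satisfy $\dgen$, all have the same $\Sigma^2_2$ theory. A $\Pi_2$ sentence about $H_{\aleph_2}$ that holds in one of them holds in every forcing extension of $V$.
\end{cor}

Abraham and Shelah \cite{AS} forced a $\Delta^2_2$ wellordering of the reals together with $\ch$. In our setting $\dstar$ rules this out.

\begin{cor}\label{c:meas}
If $W$ is as in theorem~\ref{t:proper} and satisfies $\dstar$, then in $W$ every set of reals that is $\Sigma^2_2$ in a real is Lebesgue measurable and has the Baire property.
\end{cor}

We do not settle question~\ref{q} in full. Our proof needs countable elementary submodels whose trace on $V$ belongs to $V$, so it does not cover forcing such as Namba's. It also needs the diamond sequence to guess at such submodels, which plain $\diamondsuit$ need not do.

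The closest earlier result is Woodin's $\Sigma^2_2$ maximality theorem (see \cite{KLZ}). It produces, in a forcing extension, one inner model satisfying all $\Sigma^2_2$ sentences forceable with $\ch$. Absoluteness from $\diamondsuit$ was obtained for special $\Sigma^2_2$ statements, such as the existence of models in Magidor--Malitz logic, in \cite{FKLM}. In \cite{W}, $\Sigma^2_2$ absoluteness under $\dgen$ is shown to be equivalent, in $\Omega$-logic, to the determinacy of certain games of length $\omega_1$. Maximality fails if a predicate for the nonstationary ideal is allowed \cite{LS}. The point of theorems~\ref{t:proper} and~\ref{t:dist} is that a fixed diamond principle yields all forceable $\Sigma_2$ sentences, throughout a whole class of extensions.

Let us describe the proof. Suppose that $A\subseteq\omega_1$ has a $\Pi_1$ property in $V$. In a model where $\delta=\omega_1$ we build a filter $G$ on the stationary tower, which stretches $A$ to a set $A_G\subseteq\delta$. The first difficulty is to get past limit stages, and is dealt with in section~\ref{s:faith}. The second is to keep the $\Pi_1$ property. In section~\ref{s:traps} we show that any failure of the property gives rise to a stationary set of countable models that cannot be end-extended in a certain way. We call such a set a trap. In section~\ref{s:refl}, diamond is used to put a reflected copy of a trap into $G$, and this produces the forbidden end-extension. Section~\ref{s:dist} reduces theorem~\ref{t:dist} to the same construction.

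Several ingredients are borrowed. Catching dense sets by stationary reflection goes back to \cite{FMS}. Chains of end-extensions of length $\omega_1$ come from Woodin's proof of $\Sigma^2_1$ absoluteness. The observation that proper forcing reflects to small forcing over $V$ is due to Neeman and Zapletal \cite{NZ}. The recent preprint \cite{U} uses a supercompact cardinal to compare the universally Baire sets of a generic ultrapower with those of the ambient extension. Lemma~\ref{l:generic} is a comparison in a similar spirit, and we claim no priority for it.

\subsection{Terminology}

By a \emph{$\Sigma_2$ statement} we mean one interpreted in $(H_{\aleph_2},\in)$, possibly with a real parameter $r$. Code the outer witness by a subset of $\omega_1$ and use $H_{\aleph_2}\prec_{\Sigma_1}V$. This shows that every such statement is provably equivalent to one of the form
\begin{equation}\label{e:normal}
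\exists A\subseteq\omega_1\ \pi(A,r),\qquad\text{where $\pi$ is a $\Pi_1$ formula.}
\end{equation}

Forcing notions are sets with a largest element, and $q\le p$ means that $q$ extends $p$. A forcing notion is \emph{$\sigma$-distributive} if it adds no $\omega$-sequence of ordinals. We identify a name $\dot G$ for a subset of a ground model set with the relation $\{(p,a):p\Vdash a\in\dot G\}$. Recall that all atomless $\sigma$-closed posets of size $2^{\aleph_0}$ are equivalent as forcing notions. These include $\Col(\omega_1,\mathbb R)$ and the poset adding a Cohen subset of $\omega_1$.

Unless another model is named, $V_\alpha$, $\cnt{V_\alpha}$, ``stationary'', ``supercompact'' and ``generic'' refer to the ground model $V$. We write $f[X]$ for the pointwise image.

A \emph{Magidor embedding for $\kappa$} is an elementary $e:V_{\bar\Theta}\to V_\Theta$, belonging to $V$, where $\Theta$ is a limit ordinal, $\bar\Theta<\kappa<\Theta$ and $e(\crit e)=\kappa$. If $\kappa$ is supercompact, then for every limit $\Theta>\kappa$ each $z\in V_\Theta$ is in the range of such an embedding \cite{M}. For countable $Z\in V_{\bar\Theta}$ we have
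\begin{equation}\label{e:magidor}
e(Z)=e[Z]\quad\text{and}\quad e[Z]\cap V_\kappa=Z\cap V_{\crit e}.
\end{equation}
The set $E$ of supercompact cardinals below $\delta$ is definable in $V_\delta$. So every Magidor embedding $e$ for $\delta$ sends $E\cap\crit e$ to $E$.

\section{Faithful pairs}\label{s:faith}

We work with submodels of $V_\lambda$ for $\lambda$ of the form $\theta+\omega$, because of the following elementary fact.

\begin{lem}\label{l:cone}
Let $\lambda=\theta+\omega$ be uncountable. For every club $C\subseteq\cnt{V_\lambda}$ there is a countable $X^*\subseteq V_\lambda$ such that every countable $X\prec V_\lambda$ with $X^*\subseteq X$ belongs to $C$. Hence every $\subseteq$-cofinal family of countable elementary submodels of $V_\lambda$ is stationary.
\end{lem}
\begin{proof}
Take $F:V_\lambda^{<\omega}\to V_\lambda$ such that all countably infinite sets closed under $F$ lie in $C$. Put $X^*=\{F\cap V_{\theta+n}:n<\omega\}$. If $X^*\subseteq X\prec V_\lambda$ and $s\in X^{<\omega}$, then $(s,F(s))$ lies in some $F\cap V_{\theta+n}$, and so $F(s)\in X$.
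\end{proof}

\subsection{Local generics}

Let $a\subseteq\cnt{V_\alpha}$, where $\alpha=\alpha(a)\ge\omega_1$. A set $X$ \emph{obeys} $a$ if $X\cap V_\alpha\in a$. The \emph{complement} of $a$ is $\cnt{V_\alpha}\setminus a$. We write $b\le a$ if $\alpha(b)\ge\alpha(a)$ and every member of $b$ obeys $a$. Two such sets are \emph{compatible} if stationarily many countable sets obey both.

For a limit ordinal $\eta$, let $\QQ_\eta$ be the poset of all stationary $a$ with $\alpha(a)<\eta$. This is a dense part of Woodin's countable stationary tower \cite{L}. A generic filter on $\QQ_\eta$ contains every condition that is compatible with all of its members. For $\alpha(a)<\eta$ it contains exactly one of $a$ and its complement.

\begin{defn}
A set $G\subseteq\QQ_\eta$, in some extension of $V$, is a \emph{local generic of height $\eta$} if for every $\gamma<\eta$ there is a supercompact $\kappa$ with $\gamma<\kappa\le\eta$ such that $G\cap\QQ_\kappa$ is a generic filter. It has \emph{limit type} if $\kappa$ can always be taken below $\eta$.
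\end{defn}

The members of a local generic are pairwise compatible. Since generic filters are maximal, the union of an increasing chain of local generics is a local generic.

\begin{defn}
A \emph{frame of height $\eta$} is a triple $(\PP,\dot G,\lambda)$, where $\PP$ forces that $\dot G$ is a local generic of height $\eta$, and $\lambda=\theta+\omega$ for some $\theta$ with $\PP,\dot G,\eta\in V_\theta$. A pair $(X,g)$ is \emph{faithful} for the frame if
\begin{enumerate}
\item[(i)] $X\prec V_\lambda$ is countable and contains $\PP$, $\dot G$ and $\eta$,
\item[(ii)] $g$ is a filter on $\PP\cap X$ meeting every dense subset of $\PP$ that lies in $X$,
\item[(iii)] $X$ obeys every $a\in X$ that some member of $g$ forces into $\dot G$.
\end{enumerate}
\end{defn}

Let $(X,g)$ be faithful, and let $a,\alpha(a)\in X$ with $\alpha(a)<\eta$. Some member of $g$ forces either $a$ or its complement into $\dot G$. Therefore
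\begin{equation}\label{e:faith}
X\text{ obeys }a\quad\text{iff}\quad p\Vdash a\in\dot G\text{ for some }p\in g.
\end{equation}

The next lemma makes no assumption about $\PP$.

\begin{lem}\label{l:exist}
For every frame $(\PP,\dot G,\lambda)$ and $p\in\PP$, stationarily many $X$ belong to a faithful pair $(X,g)$ with $p\in g$.
\end{lem}
\begin{proof}
Let $\eta$ be the height. Call $(q,\kappa,a)$ \emph{good} if $q\in\PP$, $\kappa\le\eta$ is supercompact, $a\in\QQ_\kappa$, and every $b\le a$ in $\QQ_\kappa$ is forced into $\dot G$ by some extension of $q$. Say that $X$ \emph{carries} a good triple if $X\prec V_\lambda$ is countable, contains the triple and obeys $a$. We make two observations.

(a) \emph{For every $q\in\PP$ and $\gamma<\eta$ there is a good $(q',\kappa,a)$ with $q'\le q$ and $\kappa>\gamma$.} Choose $q'\le q$ and a supercompact $\kappa\in(\gamma,\eta]$ such that $q'$ forces $\dot G\cap\QQ_\kappa$ to be generic. The conditions that $q'$ forces out of $\dot G$ cannot be dense in $\QQ_\kappa$. Take $a$ with none of them below it.

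(b) \emph{If $X$ carries $(q,\kappa,a)$, $b\in X\cap\QQ_\kappa$ and $q\Vdash b\in\dot G$, then $X$ obeys $b$.} By goodness, $a$ is incompatible with the complement of $b$. By elementarity $X$ contains a club witnessing this, and $X$ obeys that club.

\begin{claim}
The following holds for club many $X$. Suppose $X$ carries $(q,\kappa,a)$ and contains a dense open $D\subseteq\PP$ and ordinals $\gamma,\gamma'$ with $\alpha(a)\le\gamma<\kappa$ and $\gamma'<\eta$. Then there is $X'\supseteq X$ with $X'\cap V_\gamma=X\cap V_\gamma$ that carries a good $(q',\kappa',a')$ with $q'\le q$, $q'\in D$ and $\kappa'>\gamma'$.
\end{claim}

Suppose not. By pressing down, there is a stationary set $B$ of counterexamples with the same $q,\kappa,a,D,\gamma,\gamma'$. Take a Magidor embedding $e$ for $\kappa$ with $\gamma,\lambda,B$ in its range, say $e(\bar\lambda)=\lambda$ and $e(b)=B$. Then $\crit e>\gamma$ and $b\in\QQ_\kappa$. By \eqref{e:magidor}, every $Z\in b$ satisfies
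\[
e[Z]\in B\quad\text{and}\quad e[Z]\cap V_\gamma=Z\cap V_\gamma.
\]
In particular $b\le a$. By goodness and (a), there is a good $(q',\kappa',a')$ such that $q'\le q$, $q'\in D$, $q'\Vdash b\in\dot G$ and $\kappa'>\gamma',\bar\lambda$. Since $a'$ is stationary, some $X'$ carries this triple, contains $b$, and is closed under $e\res V_{\bar\lambda}$. By (b), $Z=X'\cap V_{\bar\lambda}$ is in $b$. Now $X=e[Z]$ is a member of $B$ with $X\subseteq X'$ and $X\cap V_\gamma=X'\cap V_\gamma$. This contradiction proves the claim.

Let $X^*$ be given by lemma~\ref{l:cone} for the club of the claim. Choose a good $(p_0,\kappa_0,a_0)$ with $p_0\le p$. Choose $X_0$ that carries it and includes $X^*\cup\{\PP,\dot G,\eta\}$ together with any prescribed countable subset of $V_\lambda$. The claim applies to every countable elementary submodel that includes $X_0$. So we can build $X_0\subseteq X_1\subseteq\cdots$ and $\gamma_0\le\gamma_1\le\cdots$ such that $X_n$ carries a good $(p_n,\kappa_n,a_n)$ and
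\[
p_{n+1}\le p_n,\qquad \gamma_n\in X_n\cap[\alpha(a_n),\kappa_n),\qquad X_{n+1}\cap V_{\gamma_n}=X_n\cap V_{\gamma_n}.
\]
Put $X=\bigcup_nX_n$. By bookkeeping we arrange that every dense open $D\in X$ contains some $p_n$, and that the $\gamma_n$ are cofinal in $X\cap\eta$. Let $g$ be the filter on $\PP\cap X$ generated by the $p_n$.

Suppose a member of $g$ forces $b\in X$ into $\dot G$. For large $n$ we have $b\in X_n$, $\alpha(b)\le\gamma_n$ and $p_n\Vdash b\in\dot G$. By (b), $X_n$ obeys $b$, and hence so does $X$. Thus $(X,g)$ is faithful. The models $X$ so obtained are cofinal, and so form a stationary set by lemma~\ref{l:cone}.
\end{proof}

\subsection{Continuing a local generic}

\begin{defn}
A \emph{selection} for a frame is a family $\B=(g_X:X\in B)$ in $V$, where $B\subseteq\cnt{V_\lambda}$ is stationary and each $(X,g_X)$ is faithful. For $p\in\PP$ put $B_p=\{X\in B:p\in g_X\}$. The selection \emph{supports} a generic filter $g\subseteq\PP$ if $B_p$ is stationary for every $p\in g$.
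\end{defn}

\begin{lem}\label{l:reduce}
Let $\B$ be a selection and let $b\le B_p$ be stationary. There is $q\le p$ such that $b$ is compatible with $B_{q'}$ for all $q'\le q$. In particular, if $B_p$ is stationary then some $q\le p$ forces that $\B$ supports the generic filter.
\end{lem}
\begin{proof}
Otherwise $D=\{q':B_{q'}\text{ is incompatible with }b\}$ is dense below $p$. For every $X\in b$ with $D\in X$, the filter $g_{X\cap V_\lambda}$ contains $p$ and therefore meets $D$. By pressing down, a single $q'\in D$ belongs to this filter for stationarily many $X\in b$. Then $B_{q'}$ is compatible with $b$, a contradiction.
\end{proof}

For the rest of this section, $U$ is a transitive model of $\zfc$ inside a generic extension of $V$, with $V_\delta\in U$ and $\omega_1^U=\delta$. Thus every member of $V_\delta$ is countable in $U$.

\begin{lem}\label{l:lift}
Let $\B$ be a selection for a frame $(\PP,\dot G,\lambda)$, and let $\kappa\in E$ be above $\lambda$. Suppose $\B$ supports a generic filter $g\in U$. Then $U$ contains a generic filter $G^*\subseteq\QQ_\kappa$ such that
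\[
g=\{p\in\PP:B_p\in G^*\}\quad\text{and}\quad\dot G^g\subseteq G^*.
\]
\end{lem}
\begin{proof}
Let $R$ be the set of $b\in\QQ_\kappa$ that are compatible with $B_p$ for all $p\in g$. Then $B\in R$. We show that for every $b\in R$ and every dense $D\subseteq\QQ_\kappa$ in $V$, some $b'\le b$ lies in $D\cap R$.

Consider the set of $q\in\PP$ such that either $B_q$ is incompatible with $b$, or there is $b'\le b$ in $D$ that is compatible with $B_{q'}$ for all $q'\le q$. This set is dense: if $B_p$ is compatible with $b$, choose $b'\in D$ below both and apply lemma~\ref{l:reduce}. So $g$ contains such a $q$. The first alternative fails because $b\in R$. The second gives $b'\in D\cap R$, since $g$ is directed and $B_{q'}\setminus B_p$ is nonstationary for $q'\le p$.

In $U$, build a descending $\omega$-sequence in $R$ that meets all the dense sets from $V$. Let $G^*$ be the generic filter it generates. For $p\in g$, the set $B_p$ is compatible with every member of $G^*$, so $B_p\in G^*$. For $p\notin g$, some $p'\in g$ is incompatible with $p$. Then $B_p\cap B_{p'}=\emptyset$, so $B_p\notin G^*$.

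Finally, suppose $p\in g$ forces $a\in\dot G$. By faithfulness, every $X\in B_p$ that contains $a$ obeys $a$. So $B_p$ is incompatible with the complement of $a$, and $a\in G^*$.
\end{proof}

\begin{cor}\label{c:continue}
Let $g\in U$ be generic for a poset in $V_\delta$, and let $G\in V[g]$ be a local generic of height less than $\delta$. For all large enough $\kappa\in E$, the model $U$ contains a generic filter on $\QQ_\kappa$ that includes $G$.
\end{cor}
\begin{proof}
After restricting the poset to a member of $g$, we have a frame $(\PP,\dot G,\lambda)\in V_\delta$ with $\dot G^g=G$. By lemmas~\ref{l:exist} and~\ref{l:reduce}, densely many conditions force that some selection supports the generic filter. So some selection supports $g$, and lemma~\ref{l:lift} applies.
\end{proof}

\section{Traps}\label{s:traps}

In this section we fix, in $V$, a real $r$, a set $A\subseteq\omega_1$ and a $\Pi_1$ formula $\pi$ such that $\pi(A,r)$ holds. For $\xi<\delta$ let
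\[
a_\xi=\{Z\in\cnt{V_{\omega_1+\xi}}:\otp(Z\cap\xi)\in A\}.
\]
For a local generic $G$ of height $\delta$ put $A_G=\{\xi<\delta:a_\xi\in G\}$.

\begin{defn}
For faithful pairs of a frame of height $\eta$, write $(X,g)\lhd(X',g')$ if $X\subseteq X'$, $g\subseteq g'$, and
\[
X\cap V_\eta=X'\cap V_\gamma\quad\text{for some }\gamma\in X'\cap\eta.
\]
A faithful pair is \emph{terminal} if no faithful pair is $\lhd$-above it. A \emph{trap of height $\eta$} is a frame of height $\eta$, with $\dot G$ forced to have limit type, together with a selection consisting of terminal pairs.

Let $G$ be a local generic of height $\eta$ and let $c\subseteq\eta$. A trap of height $\eta$ \emph{catches $(G,c)$ at level $\beta$} if it lies in $V_\beta$ and its selection supports a generic filter
\[
g\in L_\beta(V_\beta\cup\{c\})\quad\text{with}\quad\dot G^g=G.
\]
\end{defn}

For $\eta\le\delta$, whether $(\PP,\dot G,\lambda,\B)$ is a trap of height $\eta$ depends only on $V_{\lambda+\omega}$ and $E\cap\eta$. So it is computed correctly from $E\cap\eta$ in every $V_\Theta$ with $\Theta>\lambda$ a limit ordinal.

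\begin{lem}\label{l:terminal}
Let $\dot G$ be a $\PP$-name for a local generic of height $\delta$, and suppose $p\Vdash\lnot\pi(A_{\dot G},r)$. For every large enough $\lambda=\theta+\omega$, stationarily many $X\prec V_\lambda$ belong to a terminal pair $(X,g)$ with $p\in g$.
\end{lem}
\begin{proof}
Let $\dot A$ name $A_{\dot G}$. Let $\dot y$ be a name that $p$ forces to witness the $\Sigma_1$ statement $\lnot\pi(\dot A,r)$. Take a regular $\chi$ such that $H_\chi$ contains these names and the power set of $\PP$. Take $\lambda$ with $H_\chi\in V_\lambda$.

Suppose the conclusion fails. By lemma~\ref{l:cone} there is a countable $X^*$ such that no faithful pair $(X,g)$ with $X^*\subseteq X$ and $p\in g$ is terminal. We may assume that $X^*$ contains $A,r,\dot A,\dot y$ and $H_\chi$. Lemma~\ref{l:exist} gives a faithful pair $(X_0,g_0)$ with $X^*\subseteq X_0$ and $p\in g_0$. Continue it to a $\lhd$-increasing chain $(X_i,g_i)$ ($i<\omega_1$), taking unions at limits. For $\alpha\in X_i\cap\delta$, the trace on $V_\alpha$ never changes after stage $i$. Hence the pairs at limit stages are faithful, and the construction does not stop.

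Let $(X,g)$ be the union of the chain. Then $\otp(X\cap\delta)=\omega_1$. Let $N$ be the transitive collapse of $X\cap H_\chi$. The image $\bar g$ of $g$ is generic over $N$. Let $\bar A$ be the value under $\bar g$ of the image of $\dot A$. For $\xi\in X\cap\delta$, equation~\eqref{e:faith} applied to any $X_i\ni\xi$ shows that
\begin{align*}
\otp(X\cap\xi)\in\bar A
&\iff\text{some member of $g$ forces }a_\xi\in\dot G\\
&\iff\otp(X\cap\xi)\in A.
\end{align*}
Thus $\bar A=A$. Since $p\in g$, the transitive set $N[\bar g]$ contains a witness to $\lnot\pi(A,r)$. The whole construction took place in $V$, so this contradicts the choice of $A$.
\end{proof}

\begin{cor}\label{c:catch}
In a generic extension of $V$, let $G$ be a local generic of height $\delta$ and limit type, and let $c\subseteq\delta$. If $G\in V[c]$ and $V[c]\models\lnot\pi(A_G,r)$, then some trap catches $(G,c)$ at some level.
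\end{cor}
\begin{proof}
The model $V[c]=\bigcup_\beta L_\beta(V_\beta\cup\{c\})$ is a generic extension $V[g]$, by the intermediate model theorem. We may assume that its poset forces $\dot G$ to be a local generic of height $\delta$ and limit type with $\lnot\pi(A_{\dot G},r)$, where $\dot G^g=G$. By lemmas~\ref{l:terminal} and~\ref{l:reduce}, densely many conditions force that the selection of some trap supports the generic filter.
\end{proof}

\section{Reflecting extensions}\label{s:refl}

\begin{defn}
Let $W$ be a generic extension of $V$ with $\omega_1^W=\delta$. A \emph{reflection} of $W$ is an elementary embedding
\[
e:(\bar W,\in,V_{\bar\Theta})\to(W_\Theta,\in,V_\Theta)
\]
in $W$, where $|V_\Theta|=\Theta$, the set $\bar W$ is transitive and countable in $W$, and $e\res V_{\bar\Theta}$ is a Magidor embedding for $\delta$. In particular $e\res V_{\bar\Theta}\in V$. We call $W$ \emph{reflecting} if every $z\in W$ is in the range of a reflection.

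A \emph{reflecting diamond} of $W$ is a sequence $(D_\alpha:\alpha<\delta)\in W$, with $D_\alpha\subseteq\alpha$, such that for all $z\in W$ and all $c\subseteq\delta$ in $W$ there is a reflection $e$ with
\[
z\in\ran e\quad\text{and}\quad D_{\crit e}=c\cap\crit e.
\]
\end{defn}

Write $W=V[h]$ with $h\subseteq\HH$ generic. If $\HH\in V_\Theta$ and $|V_\Theta|=\Theta$, then $W_\Theta=V_\Theta[h]$. We use three standard facts.
\begin{enumerate}
\item[(R1)] Let $e_0$ be a Magidor embedding for $\delta$ into such a $V_\Theta$, whose range $x$ contains $\HH$ and a name for $z$. Suppose $h\cap D\cap x\ne\emptyset$ for every dense $D\in x$. Then $\bar h=e_0^{-1}[h]$ is generic, and $\tau^{\bar h}\mapsto e_0(\tau)^h$ is a reflection with $z$ in its range.
\item[(R2)] If $e$ is a reflection and $e(y)$ is hereditarily countable in $W$, then $e(y)=y$.
\item[(R3)] If $W$ is reflecting, then every hereditarily countable $y\in W$ lies in $V[\bar h]$ for some $\bar h\in W$ that is generic for a poset in $V_\delta$.
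\end{enumerate}
For (R3), take a reflection with $\HH$, $h$ and a name for $y$ in its range. Put $\bar h=e^{-1}(h)$ and use (R2). The filter $\bar h$ is generic over $V$ because $V_{\bar\Theta}$ contains all the dense sets.

\subsection{The construction}

\begin{thm}\label{t:main}
Let $W$ be a generic extension of $V$ with $\omega_1^W=\delta$. Let $U\subseteq W$ be an inner model of $\zfc$ that contains the set $V_\delta$, all reals of $W$, and a reflecting diamond of $W$. Then for every real $r\in W$, the model $U$ satisfies every $\Sigma_2$ statement $\varphi(r)$ that can be forced over $V[r]$.
\end{thm}
\begin{proof}
\emph{Step 1: we may assume that $r\in V$ and that $\varphi(r)$ holds in $V$.} By (R3), $V[r]$ is an extension of $V$ by a poset in $V_\delta$. So $\delta$ is supercompact, and hence $\Sigma_2$-reflecting, in $V[r]$. Thus $\varphi(r)$ can be forced over $V[r]$ by a poset of rank less than $\delta$. Only countably many of its dense sets, as counted in $W$, belong to $V[r]$. We therefore find $g_0\in W$, generic for some $\PP_0\in V_\delta$, such that $V[g_0]$ contains $r$ and satisfies $\varphi(r)$.

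In $V[g_0]$ the cardinal $\delta$ is still a supercompact limit of supercompact cardinals. Moreover $W$ is a generic extension of $V[g_0]$, and $V_\delta[g_0]\in U$. A reflection $e$ with $\PP_0,g_0\in\ran e$ fixes both, and sends $\tau^{g_0}$ to $e(\tau)^{g_0}$. So it is also a reflection of $W$ over $V[g_0]$. Hence all the hypotheses hold with $V[g_0]$ as the ground model, and we rename that model $V$.

Write $\varphi(r)$ in the form \eqref{e:normal}, fix a witness $A\in V$, and use the notation of section~\ref{s:traps}. Let $(D_\alpha:\alpha<\delta)\in U$ be the reflecting diamond.

\medskip
\emph{Step 2: the recursion.} In $U$ we build a continuous, strictly increasing chain $(G_\xi:\xi<\delta)$ of local generics of height less than $\delta$. Let $G_0$ be a generic filter on $\QQ_{\min E}$. Given $G_\xi$, there are two cases.

\emph{Case} 1. $G_\xi$ has height $\xi$, and some trap catches $(G_\xi,D_\xi)$ at a level $\beta<\delta$. Take the least such $\beta$, and choose a trap and a generic filter witnessing this. Let $G_{\xi+1}\supseteq G_\xi$ be obtained from them by lemma~\ref{l:lift}.

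\emph{Case} 2. Otherwise, let $G_{\xi+1}\supseteq G_\xi$ be any generic filter on some $\QQ_\kappa$, with $\kappa\in E$ above the height of $G_\xi$. One exists in $U$ by (R3) and corollary~\ref{c:continue}, because $U$ contains all hereditarily countable sets of $W$.

All the notions involved can be computed from $V_\delta$, so the recursion can be carried out in $U$. The union $G=\bigcup_{\xi<\delta}G_\xi$ is a local generic of height $\delta$ and limit type. It remains to show that $U\models\pi(A_G,r)$.

\medskip
\emph{Step 3: reflecting a trap.} Suppose not. Then $\lnot\pi(A_G,r)$ has a witness $y\in H_{\aleph_2}^U$. Choose $c\subseteq\delta$ in $U$ coding the transitive closure of $\{G,y\}$. By corollary~\ref{c:catch}, some trap catches $(G,c)$ at some level $\beta^*$. Take a reflection $e:\bar W\to W_\Theta$, with critical point $\bar\delta$, such that
\[
\bigl(c,\beta^*,(G_\xi:\xi<\delta)\bigr)\in\ran e
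\quad\text{and}\quad D_{\bar\delta}=c\cap\bar\delta.
\]
Then $e(D_{\bar\delta})=c$. By (R2) and continuity, $e(G_{\bar\delta})=G$. By elementarity, $G_{\bar\delta}$ has height $\bar\delta$ and some trap catches $(G_{\bar\delta},D_{\bar\delta})$ at level $e^{-1}(\beta^*)<\bar\Theta$.

So Case 1 applied at stage $\bar\delta$. Let $(\bar\PP,\dot{\bar G},\bar\lambda,\bar\B)$ be the trap chosen there, with $\bar\B=(\bar g_Z:Z\in\bar B)$, and let $\bar g$ be the chosen generic filter. The level was minimal, so it is less than $\bar\Theta$. Hence the trap is in $V_{\bar\Theta}$, and $\bar g\in\bar W$. Applying $e$ gives a trap $(\PP,\dot G,\lambda,\B)$ of height $\delta$, with $\B=(g_X:X\in B)$, and a generic filter $g=e(\bar g)\subseteq\PP$ with $\dot G^g=G$.

By the choice of $G_{\bar\delta+1}$ we have $\bar g=\{\bar p:\bar B_{\bar p}\in G\}$. Also $e[\bar g]\subseteq g$. Therefore
\begin{equation}\label{e:sprung}
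\bar B\in G,\quad\text{and for all }\bar p\in\bar\PP,\ \ \bar B_{\bar p}\in G\text{ implies }e(\bar p)\in g.
\end{equation}
Since $e\res V_{\bar\Theta}\in V$, this is a statement about $g$ with parameters from $V$. So some $q\in g$ forces it.

\medskip
\emph{Step 4: the contradiction.} Work in $V$. By lemma~\ref{l:exist}, there is a faithful pair $(X',g')$ for $(\PP,\dot G,\lambda)$ such that $q\in g'$, the model $X'$ contains $\bar\delta,\bar\lambda,\bar\B$, and $X'$ is closed under $e\res V_{\bar\lambda}$. As $q$ forces $\bar B\in\dot G$, the set $Z=X'\cap V_{\bar\lambda}$ belongs to $\bar B$. Put $X=e(Z)=e[Z]$. By \eqref{e:magidor},
\[
X\in B,\qquad X\subseteq X',\qquad X\cap V_\delta=X'\cap V_{\bar\delta},\qquad g_X=e[\bar g_Z].
\]

Let $\bar p\in\bar g_Z$. Then $\bar B_{\bar p}\in X'$, and $X'$ obeys $\bar B_{\bar p}$. By \eqref{e:faith}, some $q'\le q$ in $g'$ forces $\bar B_{\bar p}\in\dot G$. By \eqref{e:sprung}, $q'$ forces $e(\bar p)$ into the generic filter. So the extensions of $e(\bar p)$ are dense below $q'$. Since $e(\bar p)\in X'$, it follows that $e(\bar p)\in g'$.

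We have shown that $g_X\subseteq g'$, and so $(X,g_X)\lhd(X',g')$. But $(X,g_X)$ belongs to the selection of a trap, and is therefore terminal. This contradiction shows that $A_G$ witnesses $\varphi(r)$ in $U$.
\end{proof}

\subsection{Reflecting diamonds}

Let $\DD$ be the poset of sequences $(D_\alpha:\alpha<\beta)$, with $\beta$ countable and $D_\alpha\subseteq\alpha$, ordered by extension. It is equivalent to $\Col(\omega_1,\mathbb R)$.

\begin{lem}\label{l:diamond}
Let $W$ be reflecting.
\begin{enumerate}
\item[\textup{(a)}] If $W\models\dstar$, then $W$ has a reflecting diamond.
\item[\textup{(b)}] If $\vec D$ is $\DD$-generic over $W$, then $\vec D$ is a reflecting diamond of $W[\vec D]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) This is Kunen's argument for reducing countably many guesses to one \cite[Ch.~II, \S7]{K}. Take a $\dstar$-sequence for subsets of $\omega\times\delta$, and enumerate its $\alpha$th family as $\{d^n_\alpha:n<\omega\}$. Put $D^n_\alpha=\{\xi<\alpha:(n,\xi)\in d^n_\alpha\}$.

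Suppose that for each $n$ the sequence $(D^n_\alpha:\alpha<\delta)$ fails to be a reflecting diamond, as witnessed by $z_n$ and $c_n$. Let $C$ be a club on which $d=\bigcup_n\{n\}\times c_n$ is guessed. Take a reflection $e$ with $C$ and $(z_n:n<\omega)$ in its range. Then $\bar\delta=\crit e$ is in $C$, so $d\cap(\omega\times\bar\delta)=d^n_{\bar\delta}$ for some $n$. Thus $D^n_{\bar\delta}=c_n\cap\bar\delta$ and $z_n\in\ran e$, a contradiction.

(b) Let $d\in\DD$, let $\dot z$ be a name, and let $\dot c$ name a subset of $\delta$. Take a reflection $e:\bar W\to W_\Theta$ with $\DD,d,\dot z,\dot c$ in its range, and put $\bar\delta=\crit e$. By (R2), $e$ is the identity on $e^{-1}(\DD)$. Since $\bar W$ is countable, $W$ contains a sequence $\bar D\supseteq d$ of length $\bar\delta$ that is $e^{-1}(\DD)$-generic over $\bar W$. Extend $\bar D$ by putting the value of $e^{-1}(\dot c)$ under $\bar D$ at coordinate $\bar\delta$. The resulting condition forces that $e$ lifts to a reflection $\bar W[\bar D]\to W_\Theta[\vec D]$ with $\dot z$ in its range, and that $D_{\bar\delta}=\dot c\cap\bar\delta$.
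\end{proof}

\subsection{Proper extensions}

\begin{lem}\label{l:proper}
Every proper forcing extension $W$ of a model $V_1$ as in theorem~\ref{t:proper} is reflecting.
\end{lem}
\begin{proof}
Let $\HH=\mathbb C*\dot\SSS$, where $\mathbb C$ is $\delta$-cc, $V_1=V[h_0]$, and $\SSS$ is proper in $V_1$. Let $s\in\SSS$, and let $\dot z$ be an $\HH$-name. Take a large $\Theta=|V_\Theta|$. Let $x\prec V_\Theta$ be the range of a Magidor embedding for $\delta$ that contains $\HH$, $\dot z$ and a name for $s$.

Every maximal antichain of $\mathbb C$ in $x$ has size less than $\delta$, and so is a subset of $x$. Hence $h_0$ meets every dense set from $x$ inside $x$. In $V_1$, the set $x[h_0]$ is a countable elementary submodel of $V_\Theta[h_0]$. By properness $s$ has an $(x[h_0],\SSS)$-generic extension, and this extension forces the hypothesis of (R1). The lemma follows by density.
\end{proof}

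\begin{proof}[Proof of theorem~\ref{t:proper}]
By lemma~\ref{l:proper}, $W$ is reflecting. If $W\models\dstar$, apply lemma~\ref{l:diamond}(a) and theorem~\ref{t:main} with $U=W$. Conversely, a statement $\varphi(r)$ that is true in $W$ can be forced over $V[r]$, since $W$ is a generic extension of $V[r]$.

Suppose $W\models\dgen$. By lemma~\ref{l:diamond}(b) and theorem~\ref{t:main}, every forceable $\Sigma_2$ sentence holds in $W[\vec D]$. Both models satisfy $\ch$, so by $\dgen$ the sentence holds in $W$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{c:meas}]
This is now Solovay's argument. Let $S=\{x:\varphi(r,x)\}$ in $W$. By theorem~\ref{t:proper}, $x\in S$ iff $V[r][x]$ satisfies ``$\varphi(r,x)$ can be forced''. So $S$ agrees with a Borel set on the reals that are random over $V[r]$. By (R3), the reals of $V[r]$ form a countable set in $W$, so almost every real is random over $V[r]$. For the Baire property use Cohen reals.
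\end{proof}

\section{Distributive extensions}\label{s:dist}

In theorem~\ref{t:dist} the cardinal $\delta$ does not become $\omega_1$. We use a generic embedding to move to a model in which it does.

Let $G\subseteq\QQ_\delta$ be generic. Supercompact cardinals are Woodin, so Woodin's theorem on the countable tower applies \cite[Ch.~2]{L}. It gives an elementary embedding $j:V\to M\subseteq V[G]$ with the following properties.
\begin{itemize}
\item $M$ is transitive and closed under $\omega$-sequences in $V[G]$.
\item $j(\omega_1)=\delta=\omega_1^{V[G]}$.
\item For $a\in\QQ_\delta$, we have $a\in G$ iff $j[V_{\alpha(a)}]\in j(a)$.
\item Every member of $M$ has the form $j(f)(j[V_\alpha])$, where $\alpha<\delta$ and $f\in V$ is a function on $\cnt{V_\alpha}$.
\end{itemize}

\subsection{The end-extension poset}

\begin{defn}
For $\lambda=\theta+\omega>\delta$, let $\XX_\lambda$ be the set of countable $X\prec V_\lambda$ with $\delta\in X$. Put $X'\le X$ if $X\subseteq X'$ and $X'\cap V_\alpha=X\cap V_\alpha$ for all $\alpha\in X\cap\delta$. In $V[G]$ define
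\[
K_\lambda=\{X\in j(\XX_\lambda):X\subseteq j[V_\lambda],\text{ and }j[V_\alpha]\subseteq X\text{ for all }\alpha<\delta\text{ with }j(\alpha)\in X\}.
\]
\end{defn}

The poset $\XX_\lambda$ is $\sigma$-closed, with unions as lower bounds.

\begin{lem}\label{l:generic}
$K_\lambda$ is a $j(\XX_\lambda)$-generic filter over $M$, and $\bigcup K_\lambda=j[V_\lambda]$. Consequently $V_\lambda$, $j\res V_\lambda$ and $G$ belong to $M[K_\lambda]$.
\end{lem}
\begin{proof}
Suppose $x\prec V_\lambda$ is countable in $V[G]$, $\delta\in x$, and $x\cap V_\delta=V_\beta$ for some $\beta$. Then $j[x]\in M$ by closure, so $j[x]\in K_\lambda$. Moreover $j[x]$ extends every member of $K_\lambda$ that it includes. Every countable subset of $V_\lambda$ in $V[G]$ is included in such an $x$. It follows that $K_\lambda$ is a filter with union $j[V_\lambda]$.

Let $D=j(f)(j[V_\alpha])$ be dense in $j(\XX_\lambda)$. We may assume that every value of $f$ is dense in $\XX_\lambda$. Given $a\in\QQ_\delta$ with $\alpha(a)\ge\alpha$, let
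\[
B=\{X\in\XX_\lambda:X\text{ obeys }a\text{ and }X\in f(X\cap V_\alpha)\}.
\]
If $X\in\XX_\lambda$ obeys $a$ and contains $\alpha(a)$, then any extension of $X$ in $f(X\cap V_\alpha)$ belongs to $B$. So $B$ is cofinal, and it is stationary by lemma~\ref{l:cone}.

Take a Magidor embedding $e$ for $\delta$ with $a,\lambda,B$ in its range, say $e(\bar\lambda)=\lambda$ and $e(b)=B$. By \eqref{e:magidor}, $b\le a$ and
\[
e[Z]\in f(Z\cap V_\alpha)\quad\text{for all }Z\in b.
\]
By density, $G$ contains a condition $b$ obtained in this way. Apply $j$ to the last display and substitute $j[V_{\bar\lambda}]\in j(b)$ for $Z$. This gives $j[x]\in D$, where $x=e[V_{\bar\lambda}]$. By the first paragraph $j[x]\in K_\lambda$, which proves genericity.

Finally, $j\res V_\lambda$ is the inverse of the transitive collapse of $\bigcup K_\lambda$, and $G$ is definable from $j\res V_\lambda$.
\end{proof}

Call $x\prec V_\Theta$ a \emph{Magidor model} if it is the range of a Magidor embedding for $\delta$.

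\begin{lem}\label{l:seed}
Let $\Theta>\delta$ be a limit ordinal, $\lambda=\Theta+\omega$ and $X\in\XX_\lambda$. There are $X'\le X$ and a Magidor model $x\prec V_\Theta$ such that $x\in X'$ and $X'\cap x=X\cap V_\Theta$.
\end{lem}
\begin{proof}
Let $I$ be the set of subsets of $V_\Theta$ of size less than $\delta$. There is a normal fine $\delta$-complete ultrafilter $\mu$ on $I$ that concentrates on Magidor models: derive it from $i[V_\Theta]$, where $i$ is a $|V_\Theta|$-supercompactness embedding. Since $\Theta$ is definable in $V_\lambda$, we can take $\mu\in X$. Pick $x\in\bigcap(\mu\cap X)$, and put
\[
X'=\{f(x):f\in X\text{ is a function on }I\}.
\]
Then $x$ is a Magidor model and $X\cup\{x\}\subseteq X'$.

Suppose $V_\lambda\models\exists y\,\phi(y,f(x))$ with $f\in X$. There is a witness in some $V_{\Theta+n}$. By elementarity $X$ contains a function that chooses, for each $u\in I$, a witness to $\exists y\,\phi(y,f(u))$ in $V_{\Theta+n}$ whenever there is one. So $X'$ contains a witness, and $X'\prec V_\lambda$.

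Fineness gives $X\cap V_\Theta\subseteq x$. If $f\in X$ and $f(x)\in x$, then by normality $f$ is constant on a set in $\mu\cap X$, so $f(x)\in X$. Thus $X'\cap x=X\cap V_\Theta$. For $\alpha\in X\cap\delta$ we have $V_\alpha\subseteq x$, and hence $X'\le X$.
\end{proof}

\subsection{The reduction}

\begin{lem}\label{l:distrefl}
Let $\SSS\in V$ be $\sigma$-distributive, and let $h\subseteq j(\SSS)$ be generic over $V[G]$. Then $V[G][h]$ has the same $\omega$-sequences of ordinals as $M$, and it is a reflecting extension of $V$.
\end{lem}
\begin{proof}
The model $M[h]$ has no new $\omega$-sequences over $M$, so each $j(\XX_\lambda)$ is $\sigma$-closed there. The filter $h$ is generic over $M[K_\lambda]\subseteq V[G]$. By the product lemma, $K_\lambda$ is generic over $M[h]$. By lemma~\ref{l:generic}, every member of $V[G][h]$ lies in some $M[h][K_\lambda]$. This proves the first assertion. In particular $\delta$ is $\omega_1$ in $V[G][h]$.

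Let $\HH$ be the two-step iteration that adds $G*h$, and let $\dot z$ be an $\HH$-name. Take $\Theta=|V_\Theta|$ with $\HH,\dot z\in V_\Theta$, and put $\lambda=\Theta+\omega$. In $M[h][K_\lambda]$ choose $F:V_\Theta\to V_\Theta$ such that $F(\emptyset)=(\HH,\dot z)$, and $F(D)\in D\cap(G*h)$ for every dense $D\subseteq\HH$. By (R1), it suffices to find a Magidor model $x\prec V_\Theta$ that is closed under $F$.

Let $\dot F\in M[h]$ be a $j(\XX_\lambda)$-name for $j\circ F\circ j^{-1}$. Work in $M[h]$, below a member of $K_\lambda$ that forces $\dot F$ to map $\bigcup\dot K_\lambda\cap j(V_\Theta)$ into itself. By $\sigma$-closure, any condition $X_0$ begins a descending sequence $(X_n:n<\omega)$ in which $X_{n+1}$ decides $\dot F$ on $X_n\cap j(V_\Theta)$ and contains the decided values. The union $X$ forces that $X\cap j(V_\Theta)$ is closed under $\dot F$. By lemma~\ref{l:seed} in $M$, there are $X'\le X$ and $x'\in X'$ such that $x'$ is a Magidor model in the sense of $M$ and $X'\cap x'=X\cap j(V_\Theta)$.

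By density there are such $X$, $X'$ and $x'$ with $X'\in K_\lambda$. Then $x'=j(x)$ for a Magidor model $x\prec V_\Theta$ of $V$. The model $j^{-1}[X']\prec V_\lambda$ contains $x$, and its intersection with $\delta$ is an ordinal. Since $|x|<\delta$, it includes $x$. Hence
\[
j[x]=X'\cap j(x)=X\cap j(V_\Theta).
\]
This set is closed under $j\circ F\circ j^{-1}$, so $x$ is closed under $F$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:dist}]
Let $\varphi$ be a $\Sigma_2$ sentence that can be forced over $V$, and suppose the theorem fails for $\varphi$. Cohen forcing on $\omega_1$ is homogeneous. So there is a $\sigma$-distributive $\SSS$ forcing that
\begin{equation}\label{e:bad}
|\check V_{\delta+\omega}|=\aleph_1,\text{ and adding a Cohen subset of $\omega_1$ forces }\lnot\varphi.
\end{equation}
Let $h\subseteq j(\SSS)$ be generic over $V[G]$, and let $\vec D$ be $\DD$-generic over $V[G][h]$. Put
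\[
W^*=V[G][h][\vec D]\quad\text{and}\quad U=M[h][K_{\delta+\omega}][\vec D].
\]
By lemmas~\ref{l:distrefl} and~\ref{l:diamond}(b), $\vec D$ is a reflecting diamond of $W^*$, and $U$ contains all reals of $W^*$. By lemma~\ref{l:generic}, $V_\delta\in U$. So $U\models\varphi$ by theorem~\ref{t:main}.

On the other hand, $U$ is a generic extension of $M[h]$ by $j(\XX_{\delta+\omega})\times\DD$. By \eqref{e:bad} and the elementarity of $j$, the set $j(V_{\delta+\omega})$ has size $\aleph_1$ in $M[h]$. It contains all reals of $M[h]$, so $\ch$ holds there. Thus in $M[h]$ the product is an atomless $\sigma$-closed poset of size $\aleph_1$, and is equivalent to adding a Cohen subset of $\omega_1$. By \eqref{e:bad} and elementarity again, $U\models\lnot\varphi$. This contradiction completes the proof.
\end{proof}

Corollary~\ref{c:anti} is now immediate: in each of the models concerned, the true $\Sigma_2$ sentences are exactly those that can be forced over $V$.

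\end{document}
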